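\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\sh}{\mathfrak{s}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}


\begin{document}

\title{A short proof of the bound for eigenvalue multiplicities\\
of almost cyclic elements in irreducible representations\\
of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zalesski proved that if a regular semisimple element of a simple algebraic group of rank $n$ has only one repeated eigenvalue on an irreducible module, then the multiplicity of that eigenvalue is at most $n+1$. We give a short proof, valid in all characteristics, which uses no classification of modules. It rests on the fact that $n+1$ suitable root vectors have no common kernel. We also recover the detailed form of the theorem.
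\end{abstract}

\section{Introduction}

This paper concerns the eigenvalue multiplicities of semisimple elements in rational irreducible representations of a simple algebraic group $G$. A diagonalizable matrix is called \emph{almost cyclic} if at most one of its eigenvalues is repeated. Testerman and Zalesski \cite{TZ21} showed that a non-central semisimple element can be almost cyclic on an irreducible module only if all non-zero weights of the module have multiplicity $1$; they had classified such modules in \cite{TZ15}. They also showed in \cite{TZ21} that the element is regular, unless the module is essentially the natural module of a classical group. Regular elements are studied further in \cite{TZ22}, and the multiplicity of their repeated eigenvalue is bounded in \cite{Z}.

Our purpose is to give a simpler proof of the main result of \cite{Z}:

\begin{theo}[{\cite[Theorem 1.1]{Z}}]\label{main}
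Let $G$ be a simple algebraic group of rank $n$ over an algebraically closed field of characteristic $p\geq 0$. Let $s\in G$ be regular semisimple and almost cyclic on an irreducible $G$-module $V$. Then the largest eigenvalue multiplicity $m_s(V)$ of $s$ on $V$ is at most $n+1$.
\end{theo}

The bound is attained in type $A_n$ for $p>0$, see \cite[Section 4]{Z}. The proof in \cite{Z} starts from the results of \cite{TZ21} and \cite{TZ15}, uses Premet's theorem on the weights of restricted modules, and examines the resulting modules and their tensor products type by type. None of this is needed here, and the argument can be summarized in a few lines. Replace $G$ by its image in $GL(V)$, and let $U$ be the large eigenspace of $s$. As $s$ is regular, each root vector maps $U$ into a different eigenspace, so it kills a subspace of codimension at most $1$ in $U$. On the other hand, no non-zero vector is killed by the root vectors of the $n$ simple roots and of the lowest short root. Hence $\dim U\leq n+1$. Only $G_2$ in characteristic $2$ requires a separate, short, argument.

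The closest earlier argument is \cite[Theorem 4.2(2)]{Z}. There weights are shifted by the simple roots and their negatives, which yields the bound $2n$ for restricted modules outside certain small characteristics. The idea of shifting an eigenvalue by a root is taken from there and from \cite[Lemma 3.15]{Z}. What we add is the use of operators in place of weights, the choice of the $n+1$ roots, and the passage to the image of $G$, which makes it unnecessary to distinguish restricted modules from the others. The facts on Lie algebras that we need are of a familiar kind. Generation by the simple root vectors and the lowest root vector underlies the loop realization of affine algebras \cite[Ch.~7]{Kac}, and the short root vectors are well known to generate an invariant ideal in the special characteristics. We prove the versions that we use.

Theorem \ref{main} is deduced in \cite{Z} from a more detailed statement. We proceed in the opposite order and obtain that statement afterwards, in the following form.

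\begin{theo}[{cf. \cite[Theorem 1.2]{Z}}]\label{detail}
In Theorem $\ref{main}$, take $G$ simply connected, let $T$ be the maximal torus containing $s$, and suppose that $m_s(V)>2$. Then one of the following holds:

$(1)$ $G$ is of type $A_n$;

$(2)$ $V$ is a Frobenius twist of a $p$-restricted module whose non-zero weights have multiplicity $1$, and the repeated eigenspace of $s$ is the zero weight space $V^T$;

$(3)$ $G$ is of type $E_6$ and $m_s(V)=3$.
\end{theo}

The modules in (2) are tabulated in \cite{TZ15} and in \cite[Table 1]{Z}, and the inequality $m_s(V)\geq n-2$ noted in \cite{Z} for this case is read off from that table. The proof of Theorem \ref{main} is complete at the end of Section \ref{g2}. Section \ref{det} serves only for Theorem \ref{detail}; there we quote one classification result, for the types $D_n$ and $E_6$.

\section{Notation}

Let $F$ be the ground field. We fix a maximal torus $T$ of $G$ containing $s$, with root system $\Phi$, Weyl group $W$, simple roots $\al_1,\ldots,\al_n$ and fundamental weights $\om_1,\ldots,\om_n$, numbered as in \cite{Bo}. If all roots have the same length, we call all of them short. The short roots form one $W$-orbit, and $\al_0$ denotes the unique antidominant one. Regularity of $s$ means that $\dim C_G(s)=n$, or equivalently that $\al(s)\neq1$ for all $\al\in\Phi$. If $-1\in W$, then $s$ is conjugate to $s^{-1}$ and every irreducible $G$-module is self-dual. This holds unless $G$ is of type $A_n$ ($n>1$), $D_n$ ($n$ odd) or $E_6$.

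The $\mu$-weight space of $V$ is denoted by $V(\mu)$, so $V^T=V(0)$. A diagonalizable matrix is \emph{cyclic} if it has no repeated eigenvalue. By Steinberg's tensor product theorem \cite{St}, an irreducible module for a simply connected group is a tensor product of Frobenius twists of $p$-restricted irreducible modules. We allow the trivial twist, and for $p=0$ every irreducible module counts as $p$-restricted.

The group $G$ is generated by the root elements $x_\al(t)$, $\al\in\Phi$, $t\in F$. Let $e_\al$ be the corresponding Chevalley root vectors in the Lie algebra $L(G)$. Then $e_\al V(\mu)\subseteq V(\mu+\al)$, and $h_\al=[e_\al,e_{-\al}]$ acts on $V(\mu)$ as the scalar $\lan\mu,\al^\vee\ran$. We recall Chevalley's formulas \cite[Ch.~4]{Ca}. Let $\be\neq\pm\al$ be a root, let $r$ be the largest integer with $\be-r\al\in\Phi$, and put $e_\ga=0$ for $\ga\notin\Phi$. Then
\begin{equation}\label{ch1}
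[e_\al,e_\be]=\pm(r+1)e_{\be+\al},\qquad
\Ad x_\al(t)\,e_\be=\sum_{k\geq0}\pm\binom{r+k}{k}t^ke_{\be+k\al},
\end{equation}
\begin{equation}\label{ch2}
\Ad x_\al(t)\,e_\al=e_\al,\qquad
\Ad x_\al(t)\,e_{-\al}=e_{-\al}+t[e_\al,e_{-\al}]-t^2e_\al.
\end{equation}
We write $\sh$ for the subalgebra of $L(G)$ generated by the $e_\be$ with $\be$ short.

\section{Preliminaries}

\begin{lemma}\label{image}
Let $\rho:G\to GL(V)$ be a non-trivial representation. Then $\rho(G)$ is a closed simple subgroup of rank $n$, and $\rho(s)$ is regular in it. In particular, $\rho(s)$ is not scalar.
\end{lemma}

\begin{proof}
The kernel of $\rho$ is finite. So $\rho$ preserves the dimensions of $G$, of $T$ and of the conjugacy class of $s$.
\end{proof}

The groups $G$ and $\rho(G)$ have the same Weyl group and the same weight spaces in $V$. We write $G\subset GL(V)$ to indicate that $G$ has been replaced by $\rho(G)$. Then $L(G)$ is a subalgebra of $\mathfrak{gl}(V)$, so every $e_\al$ is a non-zero operator on $V$.

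\begin{lemma}\label{gen}
Unless $G$ is of type $G_2$ and $p=2$, the subalgebra generated by $e_{\al_0},e_{\al_1},\ldots,e_{\al_n}$ contains $e_\be$ for every short root $\be$.
\end{lemma}

\begin{proof}
We use induction on the height of $\be$, and may assume $\be\notin\{\al_0,\ldots,\al_n\}$. As $\be$ is not antidominant, $\lan\be,\al^\vee\ran>0$ for some simple root $\al$. As $\be$ is short and $\be\neq\al$, this number equals $1$. So the reflection in $\al$ takes $\be$ to $\ga=\be-\al$, a short root of smaller height. The $\al$-string through $\ga$ is $\ga-r\al,\ldots,\be+r\al$ for some $r\geq 0$, and has $2r+2$ terms. Hence $r=0$, or $r=1$ and $G$ is of type $G_2$. Thus $[e_\al,e_\ga]=\pm(r+1)e_\be$ is a non-zero multiple of $e_\be$.
\end{proof}

\begin{lemma}\label{ker}
Let $G\subset GL(V)$ be irreducible. Then no non-zero vector of $V$ is killed by $e_\be$ for all short roots $\be$.
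\end{lemma}

\begin{proof}
We first check that $\sh$ is $G$-stable, that is, $\Ad x_\al(t)\,e_\be\in\sh$ for $\al\in\Phi$ and $\be$ short. For $\al=\pm\be$ this is clear from (\ref{ch2}). Otherwise we need only consider the terms of the sum in (\ref{ch1}) for which $\be+k\al$ is a long root. Comparing lengths shows that such a term occurs only if $\al$ is short, and either $k=1$, or $k=2$ and $\al,\be$ form an angle of $120^\circ$ in $G_2$. In the first case the term is $\pm t[e_\al,e_\be]$. In the second case $r=1$, the root $\be+\al$ is short, and the term is $\pm3t^2e_{\be+2\al}=\pm t^2[e_\al,e_{\be+\al}]$. Both lie in $\sh$.

It follows that $\{v\in V:\sh v=0\}$ is a $G$-submodule. It is proper because $\sh\neq0$, and hence it is zero.
\end{proof}

The last lemma is part of \cite[Lemma 3.2]{Z}. For Theorem \ref{main} it is needed only when $G=G_2$ and $p=2$.

\begin{lemma}\label{tensor}
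Let $A,B$ be non-scalar invertible diagonal matrices with $A\otimes B$ almost cyclic. Then $A$ and $B$ are cyclic. If each of them is similar to its inverse, then the eigenvalue multiplicities of $A\otimes B$ are at most $2$.
\end{lemma}

\begin{proof}
A repeated eigenvalue of one factor, multiplied by two distinct eigenvalues of the other, would give two repeated eigenvalues of $A\otimes B$. So $A,B$ are cyclic. For the second claim, let $ab=a'b'$, where $a\neq a'$ are eigenvalues of $A$ and $b,b'$ are eigenvalues of $B$. Then $a/b'=a'/b$ is also a repeated eigenvalue, so it equals $ab$. Hence $b'=b^{-1}$, and the pair $(a',b')$ is determined by $(a,b)$.
\end{proof}

\section{Eigenvalue multiplicities: proofs of the theorems}

Throughout this section $G,V,s$ are as in Theorem \ref{main} and $m=m_s(V)$. We may assume that $m>1$; in particular, $V$ is non-trivial. Let $c$ be the repeated eigenvalue of $s$ and $U$ its eigenspace, so $\dim U=m$.

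\subsection{The uniform bound}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{image} we may assume $G\subset GL(V)$. The case $G=G_2$, $p=2$ is settled in Lemma \ref{exc} below, so we exclude it. For $\al\in\Phi$, the space $e_\al U$ lies in the eigenspace of $s$ for $c\,\al(s)$. Since $s$ is regular, $c\,\al(s)\neq c$, and therefore
\begin{equation}\label{rank}
\dim e_\al U\leq1\qquad\mbox{for all }\al\in\Phi.
\end{equation}
By Lemmas \ref{gen} and \ref{ker}, the linear map
$$U\longrightarrow e_{\al_0}U\oplus\cdots\oplus e_{\al_n}U,\qquad u\mapsto(e_{\al_0}u,\ldots,e_{\al_n}u),$$
is injective. Hence $m\leq n+1$.
\end{proof}

\subsection{The group $G_2$ in characteristic $2$}\label{g2}

\begin{lemma}\label{exc}
Let $G\subset GL(V)$ be of type $G_2$ and $p=2$. Then $m\leq2$.
\end{lemma}

\begin{proof}
As $s$ is conjugate to $s^{-1}$, we have $c=c^{-1}$, so $c=1$. By Lemmas \ref{image} and \ref{tensor} we may assume that $V$ is not a tensor product of two non-trivial modules. As $L(G)$ acts non-trivially, Steinberg's theorem shows that $V$ is $2$-restricted. So its highest weight is $\om_1$, $\om_2$ or $\delta=\om_1+\om_2$.

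In the first two cases $V$ is a quotient of the Weyl module of dimension $7$ or $14$. Thus its non-zero weights are roots and $\dim V^T\leq2$. Since $s$ is regular and $c=1$, we get $U=V^T$.

In the third case $V$ is the Steinberg module, with character $e^\delta\prod_{\al>0}(1+e^{-\al})$. Each of $\ga=\al_1+\al_2$ and $\ga+\al_1$ is both a positive root and a sum of two distinct positive roots. So the weights $\delta-\ga$ and $\delta-\ga-\al_1$ have multiplicity at least $2$. They take different values at $s$, as $\al_1(s)\neq1$, so $s$ is not almost cyclic and this case does not occur.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The detailed form}\label{det}

Let $X$ be the set of weights $\mu$ of $V$ with $\mu(s)=c$, so $U=\bigoplus_{\mu\in X}V(\mu)$. The first assertion below is the case of regular elements in \cite[Theorem 1]{TZ21}, which now follows from Theorem \ref{main}. The second extends \cite[Theorem 4.2(1)]{Z}.

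\begin{lemma}\label{zero}
$(1)$ The non-zero weights of $V$ have multiplicity $1$.

$(2)$ If $0\in X$, then $U=V^T$.
\end{lemma}

\begin{proof}
We may assume $G\subset GL(V)$.

(1) The $W$-orbit of a non-zero weight spans a real space of dimension $n$ and has sum zero, so it has at least $n+1$ elements. If the weight had multiplicity greater than $1$, the whole orbit would lie in $X$, contrary to Theorem \ref{main}.

(2) Here $c=1$. By Lemma \ref{ker} applied to $V^T$, some short root is a weight of $V$, and hence all short roots are. Suppose $0\neq\mu\in X$. By the same lemma, $\mu+\be$ is a weight for some short root $\be$. Then $\be$ and $\mu+\be$ give a repeated eigenvalue $\be(s)\neq c$, a contradiction.
\end{proof}

\begin{lemma}\label{selfdual}
If $-1\in W$ and $m>2$, then $U=V^T$.
\end{lemma}

\begin{proof}
We may assume $G\subset GL(V)$. Suppose that $U\neq V^T$. By Lemma \ref{zero}, $X$ consists of $m$ non-zero weights. Also $c=c^{-1}$, so $X=-X$. For $\mu\in X$ put
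$$I(\mu)=\{i: 1\leq i\leq n,\ \lan\mu,\al_i^\vee\ran\neq0\mbox{ in }F\}.$$

We claim that $I(\mu)$ is non-empty. By Lemma \ref{ker}, $e_\al V(\mu)\neq0$ for some root $\al$. The eigenspace for $c\,\al(s)$ is a line, so $e_\al V(\mu)=V(\mu+\al)$ and $-\mu+\al$ is not a weight. Then $\mu-\al$ is not a weight either, and $e_{-\al}V(\mu)=0$. As $V$ is self-dual, transposing the map $e_\al:V(\mu)\to V(\mu+\al)$ gives $e_\al V(-\mu-\al)\neq0$. Applying $-1\in W$, we get $e_{-\al}V(\mu+\al)\neq0$. Hence
$$h_\al V(\mu)=e_{-\al}e_\al V(\mu)\neq0.$$
So $\lan\mu,\al^\vee\ran\neq0$ in $F$. The claim follows, since $\al^\vee$ is an integral combination of simple coroots.

Now choose $\mu,\nu\in X$ with $\nu\neq\pm\mu$, and take a shortest path in the Dynkin diagram from $I(\mu)$ to $I(\nu)$, possibly a single node. It meets each of the two sets exactly once. The sum of the simple coroots along this path is a coroot $\ga^\vee$ \cite[Ch.~VI, \S1, no.~6]{Bo}, and both $\lan\mu,\ga^\vee\ran$ and $\lan\nu,\ga^\vee\ran$ are non-zero in $F$. So $h_\ga U$ contains $V(\mu)\oplus V(-\mu)\oplus V(\nu)$. However, $h_\ga U\subseteq e_\ga e_{-\ga}U+e_{-\ga}e_\ga U$ has dimension at most $2$ by (\ref{rank}). This is a contradiction.
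\end{proof}

For the two remaining types we quote the following result.

\begin{propo}[{\cite[6.1]{Se}, see also \cite{TZ15}}]\label{seitz}
Let $G$ be simply connected of type $D_n$, $n\geq4$, or $E_6$. Let $L$ be a non-trivial $p$-restricted irreducible $G$-module all of whose weights have multiplicity $1$. Then the highest weight of $L$ is minuscule: it is $\om_1$, $\om_{n-1}$ or $\om_n$ for $D_n$, and $\om_1$ or $\om_6$ for $E_6$.
\end{propo}

\begin{proof}[Proof of Theorem $\ref{detail}$]
Suppose first that $-1\in W$. By Lemmas \ref{image} and \ref{tensor} and Steinberg's theorem, $V$ is a Frobenius twist of a $p$-restricted module. So (2) holds by Lemmas \ref{zero}(1) and \ref{selfdual}.

It remains to consider the types $D_n$, $n\geq5$ odd, and $E_6$. A Frobenius twist raises all eigenvalues of $s$ to the $p$-th power and does not change their multiplicities. So we may assume that $V=L\otimes M$ with $L,M$ irreducible, where $L$ is non-trivial and $p$-restricted and $M$ may be trivial. If $M$ is trivial and $\dim V^T>1$, then $0\in X$ and (2) holds by Lemma \ref{zero}. Otherwise, by Lemma \ref{zero}(1) or Lemma \ref{tensor}, all weights of $L$ have multiplicity $1$ and $s$ is cyclic on $M$. So $L$ is minuscule by Proposition \ref{seitz}.

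The space $U$ has a basis $v_i\otimes u_i$, $1\leq i\leq m$, where the $u_i$ are eigenvectors of $s$ and the $v_i\in L$ have distinct weights $\mu_i$. Normalize the inner product so that $(\al,\al)=2$ for $\al\in\Phi$. If $(\mu_i,\al)$ and $(\mu_j,\al)$ were both positive for some $i\neq j$, then $\mu_i-\al$ and $\mu_j-\al$ would be weights of $L$, and the eigenvalue $c\,\al(s)^{-1}$ would be repeated. Applying this to $\pm\al$, we obtain
\begin{equation}\label{opp}
(\mu_i,\al)(\mu_j,\al)\leq0\qquad\mbox{for all }\al\in\Phi,\ i\neq j.
\end{equation}
We finish as in \cite[Section 4]{Z} for $D_n$, and with an inner product computation for $E_6$.

Let $G=D_n$. If the weights of $L$ are $\pm\ep_k$, then (\ref{opp}) forces $\mu_j=-\mu_i$ for $i\neq j$, as otherwise $\mu_i+\mu_j$ is a root violating it. So $m\leq2$. If the weights have the form $\frac12(\pm\ep_1\pm\cdots\pm\ep_n)$, then by (\ref{opp}) any two of the $\mu_i$ agree in at most one coordinate. But in each of the $n>3$ coordinates, some two of $\mu_1,\mu_2,\mu_3$ agree. Both cases contradict $m>2$.

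Let $G=E_6$. The sum over $\al\in\Phi$ of the left side of (\ref{opp}) is a positive multiple of $(\mu_i,\mu_j)$, so $(\mu_i,\mu_j)\leq0$ for $i\neq j$. We have $(\mu_i,\mu_i)=4/3$, and $\mu_i-\mu_j$ lies in the root lattice. So $(\mu_i,\mu_j)\in4/3+\mathbb{Z}$, whence $(\mu_i,\mu_j)\leq-2/3$. Therefore
$$0\leq\Big|\sum_i\mu_i\Big|^2\leq\frac43m-\frac23m(m-1),$$
that is, $m\leq3$, and (3) holds.
\end{proof}

\end{document}
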